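\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}[prp]{Lemma}
\newtheorem{thm}[prp]{Theorem}
\newtheorem{cor}[prp]{Corollary}
\newtheorem{dfn}[prp]{Definition}
\newcommand{\Proof}{\noindent\textbf{Proof}~~}
\newcommand{\Remark}{\medskip\noindent\textbf{Remark}~~}
\newcommand{\QED}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Poisson Brackets for Poisson Forms \\
       on Arbitrary Multisymplectic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Forger, Paufler and R\"omer proved that the Poisson forms on an exact
multisymplectic manifold constitute a Lie superalgebra. We obtain such a
structure on every multisymplectic manifold. All components of the bracket
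but one are given by a natural local formula. The remaining one, between forms
of the highest degree, can be chosen local whenever the class of the
multisymplectic form is a multiple of the first Pontryagin class. Under a
natural normalization, this condition is also necessary for volume forms and
for multiphase spaces twisted by a Wess-Zumino term.
\end{abstract}

\section{Introduction}

In the multisymplectic approach to classical field theory on an
$n$-dimensional space-time, phase space is a finite-dimensional manifold $P$
with a closed non-degenerate $(n+1)$-form $\omega$. Observables are forms of
degree less than $n$, and they are related to multivector fields by the
equation $i_X\omega=df$. The obvious candidate for a Poisson bracket is, up to
sign, the double contraction $i_Yi_X\omega$. In general it satisfies the
Jacobi identity only modulo exact forms.

This defect has been dealt with in several ways. One may pass to a quotient of
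the space of observables \cite{CIL,JRV}. One may keep the defect as part of
the structure, which leads to the $L_\infty$-algebras of
\cite{BHR,Rog,Ric,Del}, to their differential graded models on larger
complexes \cite{FRS} and to the graded Poisson brackets of \cite{LI}. One may
also confine attention to observables with vertical multivector fields, for
which the defect is absent \cite{Kan,LMGI}. Finally, one may correct the
bracket by an exact term. This was done by Forger and R\"omer \cite{FR} for
$(n-1)$-forms and by Forger, Paufler and R\"omer \cite{FPR,FPR2} in arbitrary
degree. The main theorem of \cite{FPR} states that the corrected bracket makes
the Poisson forms a Lie superalgebra, provided that $\omega=-d\theta$ with a
potential $\theta$ that vanishes on the kernel of $\omega$. The potential
enters the correction term explicitly. As far as we know, this is still the
most general result that gives a strict Jacobi identity on the Poisson forms
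themselves. It excludes all compact manifolds with a volume form, as well as
topologically non-trivial Wess-Zumino terms.

The purpose of this paper is to remove the hypothesis, and to find out what it
was needed for. It turns out that no potential is required for any bracket in
which one of the two forms has degree less than $n-1$: it suffices to let the
coefficients of the correction term depend on the degrees. As a result, the
Poisson forms on \emph{every} multisymplectic manifold carry a Lie
superbracket that agrees with the double contraction modulo exact forms. For
$n\le4$, even the restriction to Poisson forms can be lifted. What remains is
the question whether the bracket between two $(n-1)$-forms can be made local.
Exactness of $\omega$ is sufficient for this, but it is not necessary: the
first Pontryagin class provides a new correction term. For two basic families
of examples we prove that there is no further possibility. For instance, a
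local bracket normalized as in \cite{FR} exists for a volume form on a closed
connected manifold of dimension at least three if and only if the dimension is
four and the signature is non-zero.

Several ingredients are borrowed. The product $L_Xg$, which satisfies a
Leibniz identity but is not antisymmetric, is the hemi-bracket of \cite{BHR}.
Richter \cite{Ric} combines $L_Xg$ and $L_Yf$ with equal weights and obtains a
Jacobi identity up to homotopy. Our use of the degrees as weights is analogous
to the classical construction of an affine structure on a Lie algebra from an
invertible derivation \cite{Sch}. The curvature cocycle of Sect.~4 is known in
the cohomology of Lie algebras of vector fields \cite[Sect.~II]{BN}, its
relation to the Pontryagin form is a transgression formula of Chern-Weil type,
and the reduction of local cochains to invariant theory in Sect.~5 follows the
method of Gelfand and Fuks \cite{Fuk,DWL}.

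The plan of the paper is the following. Sect.~2 collects definitions and
examples. In Sect.~3 we define the new bracket, state the main theorem, prove
its algebraic part and show that the bracket of \cite{FPR} is an endpoint of a
one-parameter family of Poisson brackets. Sect.~4 constructs the Pontryagin
correction, and Sect.~5 proves the converse for volume forms and twisted
multiphase spaces. Two appendices state the formulas of multivector calculus
and the cohomological results that we use.

\section{Multisymplectic manifolds and Poisson forms}

Manifolds are connected and without boundary, and cohomology has real
coefficients. Our signs are those of \cite{FPR}; see Appendix~A.

Throughout, $P$ is a \textbf{multisymplectic manifold}: it carries a closed
$(n+1)$-form $\omega$ such that $v\mapsto i_v\omega$ is injective on tangent
vectors. We assume $n\ge2$, since $n=1$ is the symplectic case. The
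\textbf{kernel} of $\omega$ consists of the multivector fields $\xi$ with
$i_\xi\omega=0$. Two families of examples will be studied in Sect.~5.
\begin{itemize}
\item[(V)] \emph{Volume forms.} Here $\dim P=n+1$ and $\omega$ has no zeros.
\item[(W)] \emph{Twisted multiphase spaces.} Let $E$ be a manifold of
  dimension $m\ge n+1$ with a closed $(n+1)$-form $\chi$, the Wess-Zumino
  term. Let $\tau:P=\bigwedge^nT^*E\to E$ be the bundle of all $n$-forms,
  with its tautological $n$-form $\theta_0$, and put
  $\omega=-d\theta_0+\tau^*\chi$. Translation by a local primitive of $\chi$
  pulls $\omega$ back to $-d\theta_0$, so $\omega$ is non-degenerate.
\end{itemize}

\begin{dfn}
Let $0\le p\le n-1$. A form $f$ of degree $n-1-p$ is a \textbf{Hamiltonian
form} of \textbf{weight} $p$ if $df=i_X\omega$ for some multivector field $X$
of degree $p+1$, which is then said to be \textbf{associated} with $f$. It is
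a \textbf{Poisson form} if, in addition, $i_\xi f=0$ for all $\xi$ in the
kernel of $\omega$. The spaces of these forms are denoted by $\mathcal H_p$
and $\mathcal P_p$, respectively.
\end{dfn}

\Remark Forms of degree $\ge n$ are not treated as observables here. The weak
Poisson forms of \cite{FPR}, for which $i_\xi f$ is only required to be
closed, need no separate discussion. Indeed, replacing $\xi$ by $h\xi$ gives
$dh\wedge i_\xi f=0$ for all functions $h$, and hence $i_\xi f=0$.

\medskip
From now on, $f,g,h$ denote Hamiltonian forms of weights $p,q,u$, and $X,Y,Z$
denote associated multivector fields. These satisfy $L_X\omega=0$. They are
unique modulo the kernel, and in weight $0$ they are unique. The
\textbf{standard bracket}
\[
 \{f,g\}_{\st}=(-1)^{(p+1)q}\,i_Yi_X\omega
\]
does not depend on their choice and is graded antisymmetric with respect to
the weights. We put $\rho_X=-L_X$, so that by (\ref{A:LL})
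\begin{equation}\label{rep}
 \rho_X\rho_Y-(-1)^{pq}\rho_Y\rho_X=\rho_{[Y,X]}\,.
\end{equation}

\begin{prp}\label{basic}
For any two Hamiltonian forms,
\begin{equation}\label{rho}
 \rho_Xg=\{f,g\}_{\st}-d\,i_Xg\,,\qquad d\,\rho_Xg=i_{[Y,X]}\,\omega\,.
\end{equation}
If $g$ is a Poisson form, then $\rho_Xg$ is a Poisson form and does not
depend on the choice of $X$.
\end{prp}
\Proof By (\ref{A:L}), $\rho_Xg=-d\,i_Xg+(-1)^{p+1}i_Xi_Y\omega$, and
$i_Xi_Y=(-1)^{(p+1)(q+1)}i_Yi_X$ gives the first formula. By (\ref{A:L}) and
(\ref{A:iL}),
\[
 d\,\rho_Xg=-(-1)^pL_Xi_Y\omega=-(-1)^{pq}\,i_{[X,Y]}\omega
 =i_{[Y,X]}\omega\,.
\]
Now let $g$ be a Poisson form and let $\xi$ lie in the kernel. Then
$L_\xi g=d\,i_\xi g\pm i_\xi i_Y\omega=0$, so the choice of $X$ is immaterial.
Applying (\ref{A:iL}) to $\omega$ shows that $[X,\xi]$ lies in the kernel.
Applying it to $g$ then gives $i_\xi L_Xg=\pm L_Xi_\xi g-i_{[X,\xi]}g=0$. \QED

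\section{Poisson brackets without a multicanonical form}

We begin by saying what we require of a bracket.

\begin{dfn}\label{def:PB}
A \textbf{Poisson bracket} on a graded space of Hamiltonian forms is a
bilinear product on that space, additive in the weights, such that
$\{f,g\}-\{f,g\}_{\st}$ is always exact,
$\{g,f\}=-(-1)^{pq}\{f,g\}$, and
\[
 \Jac(f,g,h):=(-1)^{pu}\{f,\{g,h\}\}+\mathrm{cyclic~perm.}=0\,.
\]
A Poisson bracket on $\mathcal H_0$ is \textbf{admissible} if
\begin{enumerate}
\item[(i)] it is the restriction of a bidifferential operator of finite order
  on $(n-1)$-forms, and
\item[(ii)] $\{f,g\}=-L_Xg$ whenever $g$ is closed.
\end{enumerate}
\end{dfn}

\Remark A Poisson bracket is thus a Lie superalgebra structure that lifts the
standard bracket. By (\ref{rho}), the multivector field $[Y,X]$ is associated
with $\{f,g\}$. Condition (i) expresses locality. Condition (ii) says that an
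observable acts on closed forms through its own flow. The bracket of \cite{FR}
has both properties.

\medskip
The space on which we shall work is
\[
 \mathcal L=\mathcal H_0\oplus\mathcal P_1\oplus\dots\oplus\mathcal P_{n-1}\,.
\]
It contains all the Poisson forms.

\begin{dfn}
For $f,g\in\mathcal L$ with $p+q>0$, the \textbf{weighted bracket} is
\begin{equation}\label{wb}
 \{f,g\}=\frac{-\,q\,L_Xg+(-1)^{pq}\,p\,L_Yf}{p+q}\,,
\end{equation}
or equivalently,
\begin{equation}\label{wb2}
 \{f,g\}=(-1)^{(p+1)q}\,i_Yi_X\omega
 +\frac1{p+q}\;d\Bigl((-1)^{pq}\,p\;i_Yf-q\;i_Xg\Bigr)\,.
\end{equation}
\end{dfn}

The two expressions agree by (\ref{rho}). A Lie derivative occurs in
(\ref{wb}) with a non-zero coefficient only if it is applied to a form of
positive weight, which is a Poisson form. By Proposition~\ref{basic}, the
weighted bracket is therefore well defined and is a Poisson form. It is graded
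antisymmetric, and it involves no structure other than $\omega$.

We can now state our main result. In it, $p_1(P)\in H^4(P)$ is the first
Pontryagin class. Thus the condition $[\omega]\in\mathbb R\,p_1(P)$ is
satisfied whenever $\omega$ is exact, and for $n\ne3$ it means just that.

\begin{thm}\label{main}
Let $P$ be any multisymplectic manifold.
\begin{enumerate}
\item[(a)] The weighted bracket extends every Poisson bracket on
  $\mathcal H_0$ to a Poisson bracket on $\mathcal L$. A Poisson bracket on
  $\mathcal H_0$ always exists, and it can be chosen so that the Poisson forms
  constitute a Lie sub-superalgebra of $\mathcal L$.
\item[(b)] If $n\le4$, every Poisson bracket on $\mathcal H_0$ extends to the
  space $\bigoplus_p\mathcal H_p$ of all Hamiltonian forms, by putting
  $\{f,g\}=-L_Xg$ for $p=0<q$ and $\{f,g\}=\{f,g\}_{\st}$ for $p,q>0$.
\item[(c)] If $[\omega]\in\mathbb R\,p_1(P)$, there is an admissible Poisson
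  bracket on $\mathcal H_0$.
\item[(d)] If $P$ is of type (V) or (W), the condition in (c) is also
  necessary.
\end{enumerate}
\end{thm}

\Remark The bracket on $\mathcal H_0$ constructed in the proof of (a) is in
general not local. Parts (a) and (c) together give a local bracket on
$\mathcal L$, in particular for every exact $\omega$, with no kernel condition
on the potential. Parts (c) and (d) are proved in Sects.~4 and~5. For (a) and
(b) we need two lemmas. Both concern a bilinear product that has all the
properties of a Poisson bracket except, possibly, the Jacobi identity.

\begin{lem}\label{exact}
For such a product, $\Jac(f,g,h)$ is an exact form.
\end{lem}
\Proof By graded antisymmetry,
\[
 (-1)^{pu}\Jac(f,g,h)
 =\{f,\{g,h\}\}-(-1)^{pq}\{g,\{f,h\}\}-\{\{f,g\},h\}\,.
\]
Modulo exact forms we have $\{f,g\}\equiv\rho_Xg$, and $\rho_X$ preserves
exact forms. So the right hand side is congruent to
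$(\rho_X\rho_Y-(-1)^{pq}\rho_Y\rho_X-\rho_{[Y,X]})h$, which is zero by
(\ref{rep}). \QED

\begin{lem}\label{weight}
Let $D$ be a linear map from the domain of the product to differential forms
such that, for all $f,g$ and all associated $X,Y$,
\begin{equation}\label{D}
 D\{f,g\}=\rho_XDg-(-1)^{pq}\rho_YDf\,.
\end{equation}
Then $D\Jac(f,g,h)=0$.
\end{lem}
\Proof Since $[Z,Y]$ is associated with $\{g,h\}$, eqs.~(\ref{D}) and
(\ref{rep}) give
\begin{align*}
 (-1)^{pu}D\{f,\{g,h\}\}
 ={}&(-1)^{pu}\rho_X\rho_YDh-(-1)^{qp}\rho_Y\rho_ZDf\\
    &-(-1)^{(p+q)u}\rho_X\rho_ZDg+(-1)^{(u+p)q}\rho_Z\rho_YDf\,.
\end{align*}
In each line, the second term is the negative of a cyclic permutation of the
first. Hence the cyclic sum vanishes. \QED

\noindent\textbf{Proof of parts (a) and (b) of the theorem}~~
Complete a Poisson bracket on $\mathcal H_0$ by the weighted bracket, and let
$Df=pf$. For $p+q>0$, eq.~(\ref{D}) is the definition (\ref{wb}). For $p=q=0$,
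both of its sides vanish. Lemma~\ref{weight} yields
\[
 (p+q+u)\,\Jac(f,g,h)=0\,.
\]
This is the Jacobi identity unless $p=q=u=0$, and in that case the identity
holds by assumption.

To find a Poisson bracket on $\mathcal H_0$, choose a linear complement of the
exact forms in $\mathcal P_0$ and enlarge it to a complement $C$ of the exact
forms in $\mathcal H_0$. Let $\pi$ be the projection onto $C$ along the exact
forms, so that $\pi\mathcal P_0\subset\mathcal P_0$. Put
$\{f,g\}=\pi\{f,g\}_{\st}$. Then $\Jac(f,g,h)$ lies in $C$ and is exact by
Lemma~\ref{exact}, so it vanishes. Moreover, $\{f,g\}_{\st}$ is a Poisson
form, and therefore so is $\{f,g\}$. This proves (a).

The product in (b) is well defined, since $X$ is unique in weight $0$. If all
three forms have weight $0$, the Jacobi identity holds by assumption. If
exactly two have weight $0$, it is eq.~(\ref{rep}). If only $f$ has weight
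$0$, it says that $L_X$ is a derivation of the standard bracket. This is true
because $L_X\omega=0$ and $[X,Y]$ is associated with $L_Xg$. If all weights
are positive, then $\Jac(f,g,h)$ is an exact form of degree at most
$n-4\le0$, so it is zero. \QED

The theorem of \cite{FPR} follows from the same two lemmas. Suppose that
$\omega=-d\theta$, where $\theta$ vanishes on the kernel of $\omega$. The
bracket defined there is
\[
 \{f,g\}_\theta=\rho_Xg-(-1)^{pq}\rho_Yf-(-1)^{p(q+1)}L_{X\wedge Y}\,\theta\,.
\]
It is shown in \cite[Sect.~3]{FPR} that this is a well defined, graded
antisymmetric product on Poisson forms which differs from the standard bracket
by an exact form.

\begin{prp}
Under these assumptions, for each $0<t\le1$ the formula
\[
 \{f,g\}_t=\frac{t\,\{f,g\}_\theta
   +(1-t)\bigl(q\,\rho_Xg-(-1)^{pq}p\,\rho_Yf\bigr)}{t+(1-t)(p+q)}
\]
defines a Poisson bracket on $\bigoplus_p\mathcal P_p$. For $t=1$ it is the
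bracket of \cite{FPR}. As $t\to0$, it tends to the weighted bracket whenever
$p+q>0$.
\end{prp}
\Proof The product is a convex combination of $\{f,g\}_\theta$ and the
weighted bracket, so only the Jacobi identity is in question. Put
$J(X)=(-1)^pi_X\theta$, which depends only on $f$. By (\ref{A:wedge}) and
(\ref{A:iL}),
\begin{align*}
 (-1)^{p(q+1)}L_{X\wedge Y}
   &=-(-1)^{pq+p+q}\,i_YL_X+(-1)^{pq+p}L_Yi_X\,,\\
 (-1)^{p+q}\,i_{[Y,X]}
   &=(-1)^{pq+p+q}\,i_YL_X-(-1)^qL_Xi_Y\,.
\end{align*}
Adding these and applying the result to $\theta$, we find
\[
 \{f,g\}_\theta-J([Y,X])
 =\rho_X\bigl(g-J(Y)\bigr)-(-1)^{pq}\rho_Y\bigl(f-J(X)\bigr)\,.
\]
Consequently, $Df=(t+(1-t)p)f-tJ(X)$ satisfies (\ref{D}) for
$\{\cdot,\cdot\}_t$. On exact forms of a given weight, $D$ is multiplication
by a positive number. The two lemmas now give $\Jac=0$. \QED

\section{The Pontryagin correction}

In this section and the next, all observables have weight $0$, and $X,Y,Z$ are
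vector fields. We use cochains on Lie algebras of vector fields with values in
differential forms. The coboundary operator commutes with $d$ and is given in
low degrees by
\begin{align*}
 \delta\alpha(X)&=L_X\alpha\,,\\
 \delta\eta(X,Y)&=L_X\eta(Y)-L_Y\eta(X)-\eta([X,Y])\,,\\
 \delta\gamma(X,Y,Z)&=L_X\gamma(Y,Z)-\gamma([X,Y],Z)+\mathrm{cyclic~perm.}
\end{align*}
For a form $\alpha$, let $\iota\alpha$ be the $1$-cochain
$X\mapsto i_X\alpha$. Cartan's formulas give
\begin{equation}\label{iota}
 \delta(\iota\alpha)(X,Y)=i_YL_X\alpha-L_Yi_X\alpha
 =i_Yi_X\,d\alpha-d\,i_Yi_X\alpha\,.
\end{equation}

\begin{lem}\label{gamma}
The Poisson brackets on $\mathcal H_0$ that satisfy condition (ii) of
Definition~\ref{def:PB} are precisely the products
\begin{equation}\label{gam}
 \{f,g\}=-L_Xg+L_Yf+\gamma(X,Y)\,,
\end{equation}
where $\gamma$ is a $2$-cocycle on the Hamiltonian vector fields such that
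$\gamma(X,Y)+i_Yi_X\omega$ is always exact. Such a cocycle satisfies
$d\gamma=\delta(\iota\omega)$.
\end{lem}
\Proof Condition (ii) and antisymmetry say that $\{f,g\}+L_Xg-L_Yf$ vanishes
when $f$ or $g$ is closed, that is, it depends only on $X$ and $Y$. Since
\begin{equation}\label{two}
 -L_Xg+L_Yf=2\,i_Yi_X\omega+d\,(i_Yf-i_Xg)\,,
\end{equation}
the product differs from the standard bracket by an exact form if and only if
$\gamma(X,Y)+i_Yi_X\omega$ is exact. In that case
$d\gamma=\delta(\iota\omega)$ by (\ref{iota}), and
\[
 \{f,\{g,h\}\}=L_XL_Yh-L_XL_Zg-L_{[Y,Z]}f-L_X\gamma(Y,Z)+\gamma([Y,Z],X)\,.
\]
The first three terms cancel in the cyclic sum, so $\Jac=-\delta\gamma$. \QED

Now let $\nabla$ be a torsion free linear connection on a manifold, with
curvature $R$. The closed $4$-form $\Pi=\tr(R\wedge R)$ represents
$-8\pi^2p_1$. With any vector field $X$ we associate the endomorphism
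$N_X=\nabla X$ of the tangent bundle and the endomorphism-valued $1$-form
$a_X=L_X\nabla$. Because the torsion vanishes, we have
\begin{equation}\label{aX}
 a_X=i_XR+d^\nabla N_X\,,\quad L_XR=d^\nabla a_X\,,\quad
 L_XN_Y=N_{[X,Y]}+i_Ya_X\,.
\end{equation}
We define cochains with values in $2$-forms, and an auxiliary $1$-form, by
\begin{gather*}
 c(X,Y)=\tr(a_X\wedge a_Y)\,,\qquad \mu(X)=\tr(R\,N_X)\,,\\
 \kappa(X,Y)=\tr\bigl(a_XN_Y-(i_YR)\,N_X\bigr)\,.
\end{gather*}

\begin{lem}\label{pont}
The cochain $c$ is a cocycle, and
\begin{equation}\label{trans}
 \delta\mu(X,Y)=c(X,Y)+\tfrac12\,i_Yi_X\Pi+d\kappa(X,Y)\,.
\end{equation}
In particular, $2\,dc=\delta(\iota\Pi+2\,d\mu)$.
\end{lem}
\Proof The trace of a product of two $1$-forms is antisymmetric, and
$a_{[X,Y]}=L_Xa_Y-L_Ya_X$. Hence
\[
 \delta c(X,Y,Z)=\tr\bigl((L_Xa_Y-L_Ya_X-a_{[X,Y]})\wedge a_Z\bigr)
 +\mathrm{cyclic~perm.}=0\,.
\]
From (\ref{aX}) and the Bianchi identity we get
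$d\mu(X)=\tr(R\wedge a_X)-\frac12 i_X\Pi$, and therefore
\begin{align*}
 L_Y\mu(X)&=d\tr\bigl((i_YR)N_X\bigr)+\tr(i_YR\wedge a_X)
            +\tr(R\;i_Ya_X)-\tfrac12\,i_Yi_X\Pi\,,\\
 L_X\mu(Y)-\mu([X,Y])&=\tr\bigl((d^\nabla a_X)N_Y\bigr)+\tr(R\;i_Ya_X)\\
 &=d\tr(a_XN_Y)+\tr(a_X\wedge d^\nabla N_Y)+\tr(R\;i_Ya_X)\,.
\end{align*}
Subtracting the first equation from the second and using
$d^\nabla N_Y+i_YR=a_Y$ gives (\ref{trans}). The last assertion follows by
applying $d$ and using (\ref{iota}). \QED

Part (c) of Theorem~\ref{main} is contained in the following statement.

\begin{prp}\label{PC}
Suppose that $\omega=\lambda\Pi-d\theta$, where $\lambda\in\mathbb R$, $\theta$
is any $n$-form, and $\lambda=0$ unless $n=3$. Then
\begin{equation}\label{top}
 \{f,g\}=i_Yi_X\omega
 +d\Bigl(i_Yf-i_Xg-i_Yi_X\theta-2\lambda\,\kappa(X,Y)\Bigr)
\end{equation}
is an admissible Poisson bracket on $\mathcal H_0$.
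\end{prp}
\Proof The cochain $\gamma=2\lambda c+\delta(\iota\theta-2\lambda\mu)$ is a
cocycle. By (\ref{iota}), (\ref{trans}) and $d\theta=\lambda\Pi-\omega$,
\[
 \gamma(X,Y)=-\,i_Yi_X\omega
 -d\bigl(i_Yi_X\theta+2\lambda\,\kappa(X,Y)\bigr)\,.
\]
So Lemma~\ref{gamma} applies, and (\ref{two}) turns (\ref{gam}) into
(\ref{top}). The bracket is bidifferential, because $X$ is obtained from $df$
by applying a smooth left inverse of the injective bundle map
$v\mapsto i_v\omega$. \QED

\Remark For $\lambda=0$, eq.~(\ref{top}) is the bracket of \cite{FR}. The case
$\lambda\ne0$ covers, for example, every volume form on $\mathbb{CP}^2$ or on
a K3 surface, and the square of the K\"ahler form on $\mathbb{CP}^k$ for
$k\ge2$. None of these forms is exact.

\section{Volume forms and twisted multiphase spaces}

We now prove part (d) of the theorem. To treat both families together, we put
$E=P$, $\tau=\mathrm{id}$ and $m=n+1$ in case (V).

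In case (V), let $\mathfrak g$ be the Lie algebra of all Hamiltonian vector
fields. In case (W), write $\hat\xi$ for the canonical lift to $P$ of a vector
field $\xi$ on $E$, and $B^v$ for the vertical vector field defined by an
$n$-form $B$ on $E$. Then $L_{\hat\xi}\theta_0=0$ and
$i_{B^v}d\theta_0=\tau^*B$. It follows that for every $(n-1)$-form $\alpha$
on $E$,
\[
 f=i_{\hat\xi}\theta_0+\tau^*\alpha
 \quad\mbox{is Hamiltonian, with}\quad
 X=\hat\xi+(i_\xi\chi-d\alpha)^v\,.
\]
The class of these forms $f$ is preserved by such $L_X$, so these vector
fields $X$ form a Lie algebra, which we take as $\mathfrak g$.

Near any point $z\in P$, the algebra $\mathfrak g$ has a standard form. In
case (V), there are coordinates centered at $z$ in which its germs are all
the divergence free vector fields on $V=\mathbb R^m$. In case (W), we choose a
chart of $E$ centered at $\tau(z)$ and translate by a local primitive of
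$\chi$ whose value at $\tau(z)$ is $z$. Then $z$ becomes the origin of
$V\times\bigwedge^nV^*$, and the germs of $\mathfrak g$ are all the fields
$\hat\xi+B^v$ with $dB=0$. In both cases, cutting off $\xi$ and the primitives
shows that each of these germs comes from a global element of $\mathfrak g$.

It follows that for $k\ge2$ the $k$-jets of elements of $\mathfrak g$ form a
vector bundle $A_k$ over $P$. It is a transitive Lie algebroid, with
$[j^kX,j^kY]=j^k[X,Y]$, and it acts on $\Lambda^l=\bigwedge^lT^*P$ by Lie
derivatives. Its cochains are exactly the cochains on $\mathfrak g$ that
depend smoothly and pointwise on the $k$-jets of their arguments, and its
coboundary operator is $\delta$.

The isotropy algebra of $A_k$ at $z$ consists of the $k$-jets of fields that
vanish at $z$. It is a semidirect product
$\mathfrak h=\mathfrak s\ltimes\mathfrak n$ of the following kind.
\begin{itemize}
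\item[(V)] $\mathfrak s=\mathfrak{sl}(V)$, and $\mathfrak n$ is spanned by the
  divergence free homogeneous polynomial vector fields of degrees $2,\dots,k$.
\item[(W)] $\mathfrak s=\mathfrak{gl}(V)$, and $\mathfrak n$ is spanned by the
  lifts of all homogeneous polynomial vector fields of degrees $2,\dots,k$,
  together with the fields $B^v$, where $B$ is closed and has homogeneous
  coefficients of degree $1,\dots,k$.
\end{itemize}
By Appendix~B, the cohomology of $A_k$ is controlled by the spaces of
invariant cochains
\[
 I^{b,l}=\operatorname{Hom}\bigl(\textstyle\bigwedge^b\mathfrak n,\,
 \Lambda^l_z\bigr)^{\mathfrak s}\,.
\]

From here on, $\Pi$, $c$ and $\mu$ are formed with a connection on $E$ and
pulled back to $P$. Lemma~\ref{pont} remains valid on $\mathfrak g$, whose
elements project to $E$. In case (W) we also use the $1$-cocycle
$\varphi(X)=\tau^*\operatorname{div}\xi$, where the divergence refers to a
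positive density on $E$. The product of two $1$-cochains is
\[
 (\beta\cup\beta')(X,Y)=\beta(X)\wedge\beta'(Y)-\beta(Y)\wedge\beta'(X)\,,
\]
and it is a cocycle if both factors are. Let $X$ and $Y$ correspond to the
quadratic fields $\la\zeta,x\ra^2v$ and $\la\zeta',x\ra^2v'$ on $V$. If a
field vanishes to second order at the origin, then the value of $a_X$ there is
its array of second derivatives. Hence, at $z$,
\begin{equation}\label{quad}
 c(X,Y)=4\,\la\zeta,v'\ra\la\zeta',v\ra\;\zeta\wedge\zeta'\,,\qquad
 d\varphi(X)=2\,\la\zeta,v\ra\,\zeta\,.
\end{equation}
On the other generators of $\mathfrak n$, both cochains vanish at $z$. Their
restrictions to $\mathfrak n$ are therefore invariant and non-zero.

\begin{lem}\label{inv}
We have $I^{0,n+1}=\mathbb R\,\omega_z$ and $I^{0,n}=I^{1,n}=0$. Moreover,
$I^{b,n-1}=0$ for $b=0,1,2$, with the following exceptions.
\begin{enumerate}
\item In case (V) with $n=3$, the space $I^{2,2}$ is spanned by $c$.
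\item In case (W) with $n=3$, the space $I^{2,2}$ is spanned by $c$ and
  $d\varphi\cup d\varphi$.
\item In case (W) with $n=2$, the space $I^{1,1}$ is spanned by $d\varphi$.
\end{enumerate}
\end{lem}
\Proof We use the first fundamental theorem of invariant theory \cite{Wey}.
It says that the polynomial invariants of vectors and covectors are generated
by the pairings $\la\zeta,v\ra$ for $\mathfrak{gl}(V)$, and by the pairings
together with the determinants of $m$ vectors or of $m$ covectors for
$\mathfrak{sl}(V)$. Evaluating a cochain on the fields
$\la\zeta_i,x\ra^{e_i}v_i$, where $1\le i\le b$ and $e_i\ge2$, gives a
polynomial that is linear in $v_i$ and of degree $e_i$ in $\zeta_i$.

\emph{Case (V).} By complete reducibility, an invariant cochain extends
invariantly from divergence free fields to all polynomial fields. Terms with a
factor $\la\zeta_i,v_i\ra$ factor through a divergence and can be discarded.
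Since $\bigwedge^lV^*\cong\bigwedge^{m-l}V$, we may pair the values
alternately with $m-l$ covectors $u_j$. As $b\le2<m$, there are no
determinants of vectors. So each monomial contains exactly $b$ pairings and
some number $r$ of determinants of covectors, and counting covectors gives
\begin{equation}\label{count}
 e_1+\dots+e_b+(m-l)=b+mr\,.
\end{equation}
For $b=0$ there is an invariant when $l=m$, namely $\omega_z$, and there is
none when $l=m-1$ or $l=m-2$. For $b\ge1$, eq.~(\ref{count}) forces $r\ge1$,
so at least $m$ different covectors must be available.

If $b=1$ and $l=m-1$, only two are available, which is too few. If $b=1$ and
$l=m-2$, we need $m=3$. The only monomial is then
$\det(\zeta_1,u_1,u_2)\la\zeta_1,v_1\ra$, and it is discarded. If $b=2$ and
$l=m-2$, we need $m\le4$. For $m=3$, eq.~(\ref{count}) gives $r\ge2$. Each
determinant contains some $u_j$, and each $u_j$ occurs once. So the dependence
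on the $u_j$ is through
$\det(\zeta_1,\zeta_2,u_1)\det(\zeta_1,\zeta_2,u_2)$, which is symmetric and
does not contribute. For $m=4$ we get $r=1$ and $e_1=e_2=2$, and the only
remaining monomial is
$\det(\zeta_1,\zeta_2,u_1,u_2)\la\zeta_1,v_2\ra\la\zeta_2,v_1\ra$. By
(\ref{quad}), it corresponds to a multiple of $c$.

\emph{Case (W).} Consider the eigenvalues of the Euler field
$x^i\partial_i\in\mathfrak s$. They are $e-1$ on vector fields of degree $e$
and at least $n+1$ on the fields $B^v$ in $\mathfrak n$. On
$T_z^*P=V^*\oplus\bigwedge^nV$ they are $1$ and $-n$. Thus the zero eigenspace
of $\Lambda_z^{n+1}$ is $\bigwedge^nV^*\otimes\bigwedge^nV$, and its
invariants are the multiples of $\omega_z$.

For $l\le n$, the only non-negative eigenvalue on $\Lambda^l_z$ is $l$, with
eigenspace $\bigwedge^lV^*$. So an invariant cochain takes values in
$\bigwedge^lV^*$, vanishes when an argument is of the form $B^v$, and can be
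non-zero only if $\sum_i(e_i-1)=l$. In particular $b\le l$. Now evaluate its
values on $l$ vectors. By antisymmetry, these vectors must be paired with
different $\zeta_i$, so $l\le b$. Hence $I^{b,l}=0$ unless $b=l$, and then all
$e_i$ equal $2$. For $b=l=1$ this leaves $\la\zeta_1,v_1\ra\zeta_1$. For
$b=l=2$ it leaves $\zeta_1\wedge\zeta_2$ multiplied by
$\la\zeta_1,v_1\ra\la\zeta_2,v_2\ra$ or by
$\la\zeta_1,v_2\ra\la\zeta_2,v_1\ra$. Comparison with (\ref{quad}) completes
the proof. \QED

\begin{lem}\label{H2}
Let $\gamma$ be a $2$-cocycle of $A_k$ with values in $\Lambda^{n-1}$ such
that $d\gamma=\delta(\iota\omega)$. Then there are $\lambda\in\mathbb R$, with
$\lambda=0$ unless $n=3$, and a $1$-cochain $\eta$ of $A_k$ such that
\begin{equation}\label{neg}
 d\gamma=2\lambda\,dc+\delta\,d\eta\,.
\end{equation}
\end{lem}
\Proof Suppose first that we are not in case (W) with $n=2$. By
Lemma~\ref{inv} and (B3), restriction embeds $H^2(A_k,\Lambda^{n-1})$ in
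$I^{2,n-1}$, and the latter is spanned by restrictions of global cocycles.
Thus
\[
 \gamma=2\lambda\,c+\nu\,d\varphi\cup d\varphi+\delta\eta\,,
\]
where $\lambda=0$ unless $n=3$, and the second term occurs only in case (W)
with $n=3$. That term has closed values, so (\ref{neg}) follows.

In case (W) with $n=2$, we have $I^{0,1}=I^{2,1}=0$ and
$I^{1,1}=\mathbb R\,d\varphi$. By (B1), it follows that
$H^0(\mathfrak h,\Lambda^1_z)=0$, that $H^1(\mathfrak h,\Lambda^1_z)$ is
spanned by the class of $d\varphi$, and that
\[
 \dim H^2(\mathfrak h,\Lambda_z^1)\le\dim H^1(\mathfrak{gl}(V))=1\,.
\]
So the kernel $K$ of the restriction of $H^2(A_k,\Lambda^1)$ to $\mathfrak h$
has codimension at most one. The flat line bundle $\mathbf H^1$ of (B2) is
trivialized by the parallel section $[d\varphi]$. Therefore, by (B2), $K$
consists of the classes of the cocycles $\iota\alpha\cup d\varphi$, where
$\alpha$ is a closed $1$-form on $P$. For these,
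\begin{equation}\label{alpha}
 d(\iota\alpha\cup d\varphi)=\delta(\alpha\wedge d\varphi)
 =-\,\delta\,d(\varphi\,\alpha)\,.
\end{equation}
Hence the map $H^2(A_k,\Lambda^1)\to H^2(A_{k+1},\Lambda^2)$ induced by $d$
vanishes on $K$. This map is not zero. Indeed,
$d(\varphi\cup d\varphi)=d\varphi\cup d\varphi$ restricts to a non-zero
element of $I^{2,2}$, and $I^{1,2}=0$, so it is not a coboundary. The kernel
of the map is therefore exactly $K$. Since $d\gamma$ is a coboundary, $\gamma$
is cohomologous to some $\iota\alpha\cup d\varphi$, and (\ref{alpha}) gives
(\ref{neg}) with $\lambda=0$. \QED

\noindent\textbf{Proof of part (d) of the theorem}~~
Consider an admissible bracket, of order at most $k+1$ in each argument, where
$k\ge2$. Let $\gamma$ be the cocycle of Lemma~\ref{gamma}. If the $k$-jet of
$X$ vanishes at a point $z$, the Poincar\'e lemma and a cutoff allow us to
change $f$ by an exact form so that its $(k+1)$-jet vanishes at $z$. Then
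(\ref{gam}) shows that $\gamma(X,Y)$ vanishes at $z$. Thus the restriction of
$\gamma$ to $\mathfrak g$ is a cocycle of $A_k$.

Lemmas~\ref{gamma}, \ref{H2} and \ref{pont} now show that
\[
 \iota(\omega-\lambda\Pi)-d(\eta+2\lambda\mu)
\]
is a $1$-cocycle of $A_{k+1}$ with values in $\Lambda^n$. By Lemma~\ref{inv}
and (B3), $H^1(A_{k+1},\Lambda^n)=0$. So this cocycle equals $-\delta\theta$
for some $n$-form $\theta$. Putting
\[
 \omega'=\omega-\lambda\Pi+d\theta\,,\qquad
 \psi(X)=\eta(X)+2\lambda\mu(X)-i_X\theta\,,
\]
we obtain
\begin{equation}\label{prim}
 i_X\omega'=d\psi(X)\qquad\mbox{for all }X\in\mathfrak g\,,
\end{equation}
where $\psi$ is a differential operator. Since $\omega'$ is closed, it follows
that $L_X\omega'=0$. By Lemma~\ref{inv} and (B3), the $\mathfrak g$-invariant
$(n+1)$-forms are the constant multiples of $\omega$. Hence
$\omega'=\varepsilon\omega$ with $\varepsilon\in\mathbb R$.

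We claim that $\varepsilon=0$. In a chart of $E$ with image $\mathbb R^m$,
take a sphere $S^{m-n}$ with a tubular neighborhood $S^{m-n}\times D^n$. Let
$B$ be the pull-back of an $n$-form on $D^n$ that has integral $1$ and compact
support in the interior, extended by zero. Then $B$ is closed. As
$H^n_c(\mathbb R^m)=0$, it is exact on $E$. So there is an $X\in\mathfrak g$
with $i_X\omega=\tau^*B$. This field, and with it $\psi(X)$, vanishes outside
$\tau^{-1}(\operatorname{supp}B)$. Integrate (\ref{prim}) over one of the
discs $D^n$, placed in the zero section in case (W). Stokes' theorem gives
\[
 \varepsilon=\int_{D^n}i_X\omega'=\int_{\partial D^n}\psi(X)=0\,.
\]
Therefore $\omega=\lambda\Pi-d\theta$, and $[\omega]$ is a multiple of
$\tau^*p_1(E)$.

This is the assertion in case (V), and also in case (W) for $n\ne3$. In case
(W) with $n=3$, we have $TP\cong\tau^*(TE\oplus\bigwedge^3T^*E)$. For a
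traceless matrix $a$, the trace of the square of the induced endomorphism of
$\bigwedge^3V^*$ is $\binom{m-2}2\tr a^2$. Applying this to the curvature of a
Riemannian metric gives
$p_1(P)=\bigl(1+\binom{m-2}2\bigr)\,\tau^*p_1(E)$, which finishes the proof.
\QED

A volume form is exact precisely when the manifold is not compact. On a closed
oriented $4$-manifold, the integral of $p_1$ is three times the signature. So
parts (c) and (d) take the following explicit form.

\begin{cor}
For a volume form on a manifold of dimension at least three, an admissible
Poisson bracket exists if and only if the manifold is non-compact, or is
compact of dimension four with non-zero signature. On a twisted multiphase
space, an admissible Poisson bracket exists if and only if $\chi$ is exact, or
$n=3$ and $[\chi]\in\mathbb R\,p_1(E)$.
\end{cor}

\Remark Part (d) does not extend to all multisymplectic manifolds. Let
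$\sigma$ be the standard symplectic form on the torus $T^6$, where $p_1=0$,
and let $\omega=\sigma\wedge\sigma$, which is not exact. Multiplication by
$\sigma$ is injective on $2$-forms and on $H^1(T^6)$. Hence $i_X\sigma$ is
exact whenever $i_X\omega$ is. It follows that
$\gamma(X,Y)=-2\,\sigma(X,Y)\,\sigma$ is a cocycle, and that
$\gamma(X,Y)+i_Yi_X\omega=-2\,i_X\sigma\wedge i_Y\sigma$ is exact. By
Lemma~\ref{gamma}, it defines an admissible bracket.

\medskip
We close by pointing out what has not been settled. For $n\ge5$, we do not
know whether the kernel condition on forms of positive weight can be dropped
without losing locality. The proof of part (d) uses the normalization (ii), so
it says nothing about local brackets that act on closed forms in some other
way. Finally, like \cite{FPR}, we obtain a Lie superalgebra and not a Poisson
superalgebra: no compatible associative product has been constructed.

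\appendix

\section{Multivector calculus}

Contraction is defined by $i_{X\wedge Y}=i_Yi_X$, and $[X,Y]$ is the Schouten
bracket. For multivector fields $X$ and $Y$ of degrees $p+1$ and $q+1$, we
have $[Y,X]=-(-1)^{pq}[X,Y]$, and the following relations hold on differential
forms \cite[Appendix~A]{FPR}:
\begin{gather}
 L_X=d\,i_X+(-1)^p\,i_X\,d\,,\qquad d\,L_X=(-1)^pL_X\,d\,,\label{A:L}\\
 i_{[X,Y]}=(-1)^{p(q+1)}L_X\,i_Y-i_YL_X\,,\label{A:iL}\\
 L_{[X,Y]}=(-1)^{pq}L_XL_Y-L_YL_X\,,\label{A:LL}\\
 L_{X\wedge Y}=L_Y\,i_X-(-1)^q\,i_YL_X\,.\label{A:wedge}
\end{gather}

\section{Cohomology of transitive Lie algebroids}

We use two standard spectral sequences. All Lie algebras, modules and fibers
are finite-dimensional.

\medskip\noindent
\textbf{(B1)}~~Let $\mathfrak h=\mathfrak s\ltimes\mathfrak n$ act on $W$,
where $\mathfrak s$ is reductive and acts completely reducibly on
$\mathfrak n$ and on $W$. The Hochschild-Serre spectral sequence \cite{HS}
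converges to $H^*(\mathfrak h,W)$ and has
\[
 E_2^{a,b}=H^a(\mathfrak s)\otimes H^b(\mathfrak n,W)^{\mathfrak s}\,.
\]
Its edge map is restriction to $\mathfrak n$. The second factor is the
cohomology of the complex of invariant cochains
$I^b=\operatorname{Hom}(\bigwedge^b\mathfrak n,W)^{\mathfrak s}$.

\medskip\noindent
\textbf{(B2)}~~Let $A$ be a transitive Lie algebroid over $P$, with isotropy
algebras $\mathfrak h_z$, acting on a vector bundle $W$. The spaces
$H^b(\mathfrak h_z,W_z)$ form flat vector bundles $\mathbf H^b$, and there is
a spectral sequence converging to $H^*(A,W)$ with
\[
 E_2^{a,b}=H^a(P,\mathbf H^b)\,;
\]
see \cite[Sect.~7.4]{Mac} and \cite{KM}. The edge map
$H^b(A,W)\to H^0(P,\mathbf H^b)$ is restriction to the isotropy algebras. If
$\mathbf H^0=0$, its kernel for $b=2$ embeds in $H^1(P,\mathbf H^1)$. Under
this embedding, a cocycle $\gamma$ that vanishes on pairs of isotropy elements
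goes to the class of the $1$-form $X\mapsto[\gamma(X,\cdot)|_{\mathfrak h}]$.

\medskip\noindent
\textbf{(B3)}~~Suppose that $\mathfrak h_z$ and $W_z$ are as in (B1), and that
$I^b=0$ for all $b<j$. Then the rows $b<j$ vanish in both spectral sequences,
and $H^j(\mathfrak n,W_z)^{\mathfrak s}$ is the space of cocycles in $I^j$.
Since $P$ is connected, a parallel section is determined by its value at $z$.
It follows that $H^b(A,W)=0$ for $b<j$, and that restriction to $\mathfrak n$
embeds $H^j(A,W)$ in $I^j$.

\end{document}
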